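# A short proof of existence for path-dependent rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Li recently extended Ananova's existence theorem for path-dependent rough differential equations from $2\le p<1+\sqrt2$ to $2\le p<3$. We give a short proof under weaker regularity hypotheses. The key Taylor estimate follows from Taylor's formula in $\mathbb R^k$ and two geometric series, and the fixed point is found in the uniform norm. We also correct the time horizon. As printed, the theorem asserts existence on all of $[0,T]$ for an unbounded coefficient $\sigma$. We prove this for $p=2$ and show that it is false for every $p\in(2,3)$. Solutions always exist up to blow-up. They are global if $\sigma$ grows at most like $\|x\|_\infty^{1/(p-1)}$, and this exponent is optimal.

## 1. Introduction

### 1.1 Setting

Write $x_{s,t}=x(t)-x(s)$, and let $\|x\|_{q;[s,t]}$ be the $q$-variation on $[s,t]$. It is nonincreasing in $q$. Linear and bilinear maps carry operator norms, and $\mathbb R^d\otimes\mathbb R^d$ carries the dual norm.

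A *control* is a continuous function $w(s,t)\ge0$ with $w(s,r)+w(r,t)\le w(s,t)$ for $s\le r\le t$. If $x$ is continuous and has finite $q$-variation, then $\|x\|^q_{q;[s,t]}$ is a control [FV, Proposition 5.8]. Conversely, if $|x_{s,t}|^q\le w(s,t)$ for all $s\le t$, then $\|x\|_{q;[s,t]}^q\le w(s,t)$. The latter also holds for two-parameter functions.

**Functionals.** Let $F(t,x)$ be defined for $t\in[0,T]$ and càdlàg $x:[0,T]\to\mathbb R^k$, with values in a finite-dimensional normed space. It is *$L$-Lipschitz* if
$$|F(t,x)-F(s,y)|\le L\big(|t-s|+\|x(\cdot\wedge t)-y(\cdot\wedge s)\|_\infty\big).$$
Then $F(t,x)$ depends only on $x|_{[0,t]}$, and for $s\le t$,
$$|F(t,x)-F(s,x)|\le L\Big(t-s+\sup_{s\le r\le t}|x_{s,r}|\Big).\tag{1}$$

Dupire's vertical derivative $\nabla F(t,x)$ is the derivative at $e=0$ of the map $e\mapsto F(t,x+e\mathbf 1_{[t,T]})$. We call $F$ *$L$-regular* if $F,\nabla F,\nabla^2F$ exist and are $L$-Lipschitz. That map is then $C^2$ on $\mathbb R^k$, with $L$-Lipschitz second derivative. Moreover $\nabla^2F$ is symmetric and $|\nabla F|,|\nabla^2F|\le L$.

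**Rough paths.** Fix $2\le p<3$ and a continuous $p$-rough path $\mathbf X=(X,\mathbb X)$ over $\mathbb R^d$. Thus Chen's relation $\mathbb X_{s,t}=\mathbb X_{s,r}+\mathbb X_{r,t}+X_{s,r}\otimes X_{r,t}$ holds, and there is a control $\rho$ with
$$t-s\le\rho(s,t),\qquad |X_{s,t}|\le\rho(s,t)^{1/p},\qquad|\mathbb X_{s,t}|\le\rho(s,t)^{2/p}.$$
A pair $(U,U')$ of continuous paths of finite $p$-variation is *controlled* if $U_{s,t}-U'(s)X_{s,t}$ has finite $p/2$-variation. Its rough integral $\int U\,d\mathbf X$ is the limit of the Riemann sums of
$$\Xi_{s,t}=U(s)X_{s,t}+U'(s)\mathbb X_{s,t}.$$

**The equation.** Let $b$ and $\sigma$ be functionals with values in $\mathbb R^k$ and $\mathcal L(\mathbb R^d,\mathbb R^k)$. Given $t_0<T$ and a continuous history $\xi:[0,t_0]\to\mathbb R^k$, consider
$$Y(t)=\xi(t_0)+\int_{t_0}^tb(r,Y)\,dr+\int_{t_0}^t\sigma(r,Y)\,d\mathbf X(r),\qquad Y|_{[0,t_0]}=\xi.\tag{2}$$
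Put $U=\sigma(\cdot,Y)$ and $U'=\nabla\sigma(\cdot,Y)U$. As in [GL, Definition 5.1], $Y$ is a *solution on $[t_0,t_1]$* if $(Y,U)$ and $(U,U')$ are controlled on that interval and (2) holds there.

### 1.2 Previous results

Ananova [An] studied (2) for $p<1+\sqrt2$. She assumed that $b,\sigma,\nabla\sigma,\nabla^2\sigma$ and the horizontal derivatives $D\sigma,D\nabla\sigma$ are Lipschitz. The restriction on $p$ comes from a Taylor remainder of order $1+1/p$ instead of $2$, which goes back to Ananova and Cont [AC1]. In [AC2], the same authors obtain order $2$ without horizontal derivatives, but only for Hölder exponents above $\sqrt2-1$. Bielert [Bi] gives higher-order expansions using more derivatives. Kwossek, Neuenkirch and Prömel [KNP] prove well-posedness under hypotheses placed directly on the action of the coefficient on controlled paths.

Gao and Li [GL] give the only proof I know for the whole range $2\le p<3$ under Ananova's hypotheses. They prove the order-$2$ estimate (their Theorem 3.6) and deduce existence (their Theorem 5.7).

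### 1.3 Results

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $F$ is $L$-regular and $x$ is continuous, with finite $3$-variation on $[s,t]$, then*
$$\big|F(t,x)-F(s,x)-\nabla F(s,x)x_{s,t}\big|\le CL\big(t-s+\|x\|_{3;[s,t]}^2\big).\tag{3}$$

For $2\le p\le3$, the right side is at most $CL(1+T^{1-2/p})\,\omega(s,t)^{2/p}$, where $\omega$ is the control $t-s+\|x\|^p_{p;[s,t]}$. The $p/2$-variation of the remainder therefore obeys the same bound. This gives [GL, Theorem 3.6], and also the endpoint $p=3$.

**Theorem 2.** *Let $2\le p<3$. Let $b$ be $L$-Lipschitz, let $\sigma$ be $L$-regular, and let $\xi$ be continuous.*

*(a) Either (2) has a solution on $[t_0,T]$, or there are $\tau\in(t_0,T]$ and an unbounded path on $[0,\tau)$ that is a solution on $[t_0,t]$ for every $t\in(t_0,\tau)$.*

*(b) If $\sigma$ is bounded, there is a solution on $[t_0,T]$.*

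*(c) More generally, there is a solution on $[t_0,T]$ if, for some $K$,*
$$|\sigma(t,x)|\le K(1+\|x\|_\infty)^{1/(p-1)}\quad\text{for all }t,x.\tag{4}$$
*For $p=2$, condition (4) holds automatically, since $\sigma$ is Lipschitz.*

Theorem 5.7 of [GL] asserts existence on $[t_0,T]$ with no condition such as (4). Its hypotheses allow linear growth, because the subscript in its class $C_b^{1,2}$ means "boundedness-preserving". Its proof constructs a local solution and then repeats the construction. However, the step length depends on the current size of $\sigma$, so the steps need not reach $T$. For $p>2$ the printed statement is in fact false.

**Proposition 3.** *Let $2<p<3$ and $1/(p-1)<\gamma\le1$. There is a coefficient $\sigma(t,x)=V(x(t))$, where $V$ is smooth, all derivatives of $V$ of order at least one are bounded, and $|V(y)|\le K(1+|y|)^\gamma$, with the following property. For $b=0$, some initial value and some continuous $p$-rough path, equation (2) has no solution on $[0,T]$.*

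This $\sigma$ satisfies every hypothesis of [GL], its horizontal derivatives being zero. So Theorem 2 gives the printed theorem for $p=2$. For $p>2$ it gives the local existence that the argument of [GL] establishes, and global existence under the best possible power growth condition.

### 1.4 What is simpler

Sections 2 and 3 replace the whole argument of [GL].

* For the Taylor estimate, [GL] uses polygonal approximations estimated in four norms, interpolation of variation norms, the functional chain rule, a Fubini identity and Young's inequality. Section 2 uses none of these. It needs no horizontal derivatives, and one computation with the exponent $3$ covers every $p$.
* For the fixed point, [GL] introduces weaker Hölder scales of controlled paths. It proves compactness, continuity of composition and continuity of integration in those scales. Section 3 uses only the uniform norm. Compactness is the Arzelà–Ascoli theorem, and continuity holds because a uniform limit of continuous functions is continuous.

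Section 4 proves Theorem 2(c) and Proposition 3, which have no counterpart in [GL].

Besides the facts about controls above, we quote only the Arzelà–Ascoli theorem, Schauder's theorem and the sewing lemma. All three are also used in [GL]. Schauder's theorem says that a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

**Sewing lemma** ([Gu], [FH, Lemma 4.2]; for controls see [FZ, §2]). *Let $\rho$ be a control and $\theta>1$. Suppose that $|\Xi_{s,r}+\Xi_{r,t}-\Xi_{s,t}|\le\kappa\rho(s,t)^\theta$ for all $s\le r\le t$. Then the Riemann sums of $\Xi$ over $[s,t]$ converge, as the mesh tends to $0$, to an additive function $I_{s,t}$, and $|I_{s,t}-\Xi_{s,t}|\le C_\theta\kappa\rho(s,t)^\theta$.*

**Credit.** Splitting a step path into waits and jumps is the basic device of Dupire [Du] and Cont–Fournié [CF]. Balancing the approximation error against the expansion error comes from [AC1]. Step paths are used for this purpose in [AC2], which also uses a second-order compensation. The identities (5) below are the usual algebra of controlled paths [Gu]. The use of Schauder's theorem follows [An]. The level-crossing arguments, and the idea of forcing explosion by small fast oscillations, are in the spirit of Davie [Da] and Lejay [Le].

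## 2. Proof of Theorem 1

In this section $\lesssim$ hides absolute constants. Dividing $F$ by $L$, assume $L=1$, and assume $s<t$. Put
$$w(u,v)=(v-u)^{3/2}+\|x\|_{3;[u,v]}^3,\qquad \delta=w(s,t)^{1/3}.$$
Then $w$ is a control on $[s,t]$, and $t-s\le\delta^2\le t-s+\|x\|_{3;[s,t]}^2$. It suffices to show that the left side of (3) is $\lesssim\delta^2$. If $\delta\ge1$, then (1) bounds it by $\delta^2+2\delta\le3\delta^2$. So let $\delta<1$.

**Reduction to a step path.** Let $\varepsilon_m=2^{-m/3}\delta$, and let $n$ be the least integer with $\varepsilon_n\le\delta^2$. Thus
$$2^m\varepsilon_m^3=\delta^3,\qquad \varepsilon_n>\delta^2/2,\qquad \varepsilon_m>\delta^2\quad(m<n).$$
Choose $s=s_0<\dots<s_{2^n}=t$ with $w(s,s_i)=i2^{-n}\delta^3$. For $0\le m\le n$, the points $s_i$ with $i$ divisible by $2^{n-m}$ cut $[s,t]$ into $2^m$ intervals, which we call *generation $m$*. By superadditivity, each of them has $w\le\varepsilon_m^3$. So it has length at most $\varepsilon_m^2$, and $x$ oscillates on it by at most $\varepsilon_m$.

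Let $y$ equal $x(s_i)$ on $[s_i,s_{i+1})$ and equal $x$ outside $[s,t)$. Then $y$ obeys the same oscillation bounds. It agrees with $x$ on $[0,s]$ and at $t$, and $\|x-y\|_\infty\le\varepsilon_n\le\delta^2$. Hence replacing $x$ by $y$ changes the left side of (3) by at most $\delta^2$.

**Two remainders.** Write $F_u,G_u,H_u$ for the values of $F,\nabla F,\nabla^2F$ at $(u,y)$. Set
$$A_{u,v}=G_v-G_u-H_uy_{u,v},\qquad B_{u,v}=F_v-F_u-G_uy_{u,v}-\tfrac12H_u[y_{u,v},y_{u,v}].$$
Since $H_u$ is symmetric, for $u\le r\le v$ we have
$$\begin{aligned}A_{u,v}&=A_{u,r}+A_{r,v}+(H_r-H_u)y_{r,v},\\ B_{u,v}&=B_{u,r}+B_{r,v}+A_{u,r}y_{r,v}+\tfrac12(H_r-H_u)[y_{r,v},y_{r,v}].\end{aligned}\tag{5}$$
Let $\alpha_m$ and $\beta_m$ be the sums of $|A_{u,v}|$ and of $|B_{u,v}|$ over the intervals $[u,v]$ of generation $m$. As $|H_s[y_{s,t},y_{s,t}]|\le\delta^2$, it remains to prove that $\beta_0=|B_{s,t}|\lesssim\delta^2$.

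**The last generation.** On an interval $[u,v]$ of generation $n$, the path $y$ waits and then jumps at $v$. That is,
$$y(\cdot\wedge v)=z+y_{u,v}\mathbf 1_{[v,T]},\qquad\text{where } z=y(\cdot\wedge u).$$
The values of $F,\nabla F,\nabla^2F$ at $(v,z)$ differ from $F_u,G_u,H_u$ by at most $v-u$. Apply Taylor's formula to $e\mapsto F(v,z+e\mathbf 1_{[v,T]})$ and to its derivative, at $e=y_{u,v}$. Since $|e|\le\varepsilon_n<1$, this gives
$$|A_{u,v}|\lesssim v-u+\varepsilon_n^2\le2\varepsilon_n^2,\qquad |B_{u,v}|\lesssim v-u+\varepsilon_n^3.$$
Summing over the $2^n$ intervals,
$$\alpha_n\lesssim\delta^3/\varepsilon_n,\qquad \beta_n\lesssim t-s+\delta^3\lesssim\delta^2.$$

**Two geometric series.** For $m<n$, split each interval $[u,v]$ of generation $m$ into its two children $[u,r]$ and $[r,v]$. By (1), $|H_r-H_u|\le2\varepsilon_m$. So (5) gives
$$\alpha_m\le\alpha_{m+1}+2\delta^3/\varepsilon_m,\qquad \beta_m\le\beta_{m+1}+\varepsilon_m\alpha_{m+1}+\delta^3.$$
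The first recursion yields, for all $m\le n$,
$$\alpha_m\lesssim\delta^3\sum_{j=0}^n\varepsilon_j^{-1}\lesssim\delta^3/\varepsilon_n\lesssim\delta.$$
Insert this in the second recursion, and use $\delta^3\le\delta\varepsilon_m$ for $m<n$. We obtain
$$\beta_0\lesssim\beta_n+\delta\sum_{m=0}^{n-1}\varepsilon_m\lesssim\delta^2.\qquad\blacksquare$$

## 3. Existence

In this section $\lesssim$ hides constants that depend only on $L$ and $p$. For any pair $(U,U')$, Chen's relation gives
$$\Xi_{s,r}+\Xi_{r,t}-\Xi_{s,t}=\big(U_{s,r}-U'(s)X_{s,r}\big)X_{r,t}+U'_{s,r}\mathbb X_{r,t}.\tag{6}$$

**Lemma 4.** *Under the hypotheses of Theorem 2, there is $M=M(L,p)\ge1$ with the following property. Suppose that $S\ge1$ and*
$$|\sigma(t_0,\xi)|\le S,\qquad|b(t_0,\xi)|\le S^p,\qquad\rho(t_0,t_1)\le(MS)^{-p}.$$
*Then (2) has a solution on $[t_0,t_1]$. For $t_0\le s\le t\le t_1$, it satisfies*
$$|Y_{s,t}|\le3,\qquad\Big|\int_s^tU\,d\mathbf X-\Xi_{s,t}\Big|\lesssim S^2\rho(s,t)^{3/p}.$$

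*Proof.* We choose $M$ below. Until then, no hidden constant depends on it. For $[s,t]\subset[t_0,t_1]$ write $\eta=S\rho(s,t)^{1/p}$. Then
$$M\eta\le1,\qquad |X_{s,t}|\le\eta/S,\qquad|\mathbb X_{s,t}|\le\eta^2/S^2,\qquad t-s\le\eta^2/S^p.$$

**A compact convex set.** Let $\mathcal K$ be the set of continuous pairs $(Y,Z)$ on $[t_0,t_1]$ that start at $(\xi(t_0),\sigma(t_0,\xi))$ and satisfy, for all $s\le t$,
$$|Z_{s,t}|\le M\eta,\qquad|Y_{s,t}-Z(s)X_{s,t}|\le M\eta^2.$$
We extend $Y$ by $\xi$ to the left of $t_0$. The set $\mathcal K$ is convex and closed in the uniform norm. It contains the pair with $Z$ constant and $Y=\xi(t_0)+ZX_{t_0,\cdot}$. Its members satisfy
$$|Z|\le S+1\le2S,\qquad |Y_{s,t}|\le2\eta+M\eta^2\le3\eta.$$
So they are controlled, and $\mathcal K$ is compact by Arzelà–Ascoli. Since $\eta^p$ is a control, we also have $\|Y\|_{3;[s,t]}\le\|Y\|_{p;[s,t]}\le3\eta$.

**The map.** For $(Y,Z)\in\mathcal K$, put $U=\sigma(\cdot,Y)$ and $U'=\nabla\sigma(\cdot,Y)Z$. By (1), the increments of $b$, $\sigma$ and $\nabla\sigma$ along $Y$ are at most $4L\eta$. Hence
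$$|b(\cdot,Y)|\lesssim S^p,\qquad |U_{s,t}|\lesssim\eta,\qquad|U'|\lesssim S,\qquad|U'_{s,t}|\lesssim MS\eta.$$
By Theorem 1,
$$|U_{s,t}-U'(s)X_{s,t}|\le|U_{s,t}-\nabla\sigma(s,Y)Y_{s,t}|+L|Y_{s,t}-Z(s)X_{s,t}|\lesssim M\eta^2.$$
Thus $(U,U')$ is controlled, and the expression (6) is $\lesssim M\eta^3/S$. As $3/p>1$, the sewing lemma gives
$$\Big|\int_s^tU\,d\mathbf X-\Xi_{s,t}\Big|\lesssim M\eta^3/S=MS^2\rho(s,t)^{3/p}.\tag{7}$$
Define $\Phi(Y,Z)=(\widehat Y,U)$, where
$$\widehat Y(t)=\xi(t_0)+\int_{t_0}^tb(r,Y)\,dr+\int_{t_0}^tU\,d\mathbf X.$$

**Invariance.** The pair $(\widehat Y,U)$ has the required initial value. It satisfies $|U_{s,t}|\lesssim\eta$ and
$$|\widehat Y_{s,t}-U(s)X_{s,t}|\lesssim S^p(t-s)+S|\mathbb X_{s,t}|+M\eta^3/S\le3\eta^2.$$
The constants in these two bounds do not depend on $M$. Fix $M\ge1$ larger than both. Then $\Phi(\mathcal K)\subset\mathcal K$.

**Continuity.** Since $\sigma$, $\nabla\sigma$ and $b$ are Lipschitz, the paths $U$, $U'$ and $\int b(r,Y)\,dr$ depend continuously on $(Y,Z)$ in the uniform norm. So does the Riemann sum of $\Xi$ over any fixed partition $\pi$ of $[t_0,t]$. By (7), this sum differs from $\int_{t_0}^tU\,d\mathbf X$ by
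$$\lesssim S^2\rho(t_0,t_1)\max_{[u,v]\in\pi}\rho(u,v)^{3/p-1}.$$
This tends to $0$ with the mesh, uniformly on $\mathcal K$. Hence $\widehat Y(t)$ is a continuous function of $(Y,Z)$ for each $t$. On the equicontinuous set $\mathcal K$, pointwise convergence implies uniform convergence, so $\Phi$ is continuous.

By Schauder's theorem, $\Phi$ has a fixed point. It satisfies $Z=\sigma(\cdot,Y)$ and $Y=\widehat Y$, so it is a solution. The stated bounds follow from $|Y_{s,t}|\le3\eta$ and (7). $\blacksquare$

**Proof of Theorem 2(a) and (b).** Suppose that $Y$ has been constructed up to time $t_n<T$. Put
$$S_n=1+|\sigma(t_n,Y)|+|b(t_n,Y)|^{1/p},$$
and let $t_{n+1}$ be the largest $t\le T$ with $\rho(t_n,t)\le(MS_n)^{-p}$. Lemma 4, applied with history $Y|_{[0,t_n]}$, extends $Y$ to time $t_{n+1}$.

Solutions on adjacent intervals join to form a solution. Indeed, at most one interval of a partition straddles the junction, so all variations remain finite. By (6), inserting the junction changes a Riemann sum by an amount that tends to $0$ with the mesh.

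If some $t_n$ equals $T$, we are done. Otherwise,
$$\sum_n(MS_n)^{-p}=\sum_n\rho(t_n,t_{n+1})\le\rho(t_0,T)<\infty.\tag{8}$$
Then $S_n\to\infty$. Since $b$ and $\sigma$ are Lipschitz, $Y$ is unbounded on $[0,\tau)$, where $\tau=\lim t_n$. This proves (a).

By Lemma 4, $|Y|\le\|\xi\|_\infty+3n$ on $[0,t_n]$. If $\sigma$ is bounded, it follows that $S_n^p=O(n)$, which contradicts (8). This proves (b). $\blacksquare$

## 4. The time horizon for unbounded $\sigma$

### 4.1 Proof of Theorem 2(c)

Assume (4), and suppose that the construction above never reaches $T$. Then $Y$ is unbounded. For large $R$, let $\tau_R$ be the first time at which $|Y|=R$. We show that there is $\varepsilon>0$ such that
$$\rho(\tau_R,\tau_{2R})>\varepsilon/\log R\quad\text{for all large }R.\tag{9}$$
Summing over $R=2^m$ then contradicts $\rho(t_0,T)<\infty$.

Below, constants do not depend on $R$ or $h$. Put $S=R^{1/(p-1)}\le R$ and $I=[t_0,\tau_{2R}]$. On $I$ we have $|U|,|U'|\lesssim S$ and $|b(\cdot,Y)|\lesssim R$. In particular, $S_n\lesssim S$ whenever $t_n\in I$. Define
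$$E(h)=\sup\big\{|Y_{s,t}-\Xi_{s,t}|:\ [s,t]\subset I,\ \rho(s,t)\le h\big\}.$$
For $h\le1$ and times in $I$, this definition together with (1) and (6) gives
$$|Y_{s,t}|+|U_{s,t}|\lesssim Sh^{1/p}+E(h)\qquad\text{if }\rho(s,t)\le h,\tag{10}$$
$$|\Xi_{s,r}+\Xi_{r,t}-\Xi_{s,t}|\lesssim|U_{s,r}|h^{1/p}+Sh^{2/p}\qquad\text{if }\rho(s,r),\rho(r,t)\le h.\tag{11}$$

**The smallest scale.** Let $h_0=cS^{-p}$. Choose the constant $c\in(0,1)$ so small that $h_0<\rho(t_n,t_{n+1})$ for all $t_n\in I$. A subinterval of $I$ with $\rho\le h_0$ then splits into at most two pieces, each contained in one step of the construction. On such a piece, Lemma 4 and (1) give
$$|Y_{s,t}-\Xi_{s,t}|\lesssim Rh_0+S^2h_0^{3/p}\lesssim1/S,\qquad |U_{s,t}|\lesssim1.$$
Joining the pieces by (11), we get $E(h_0)\lesssim1/S\lesssim Rh_0$.

**Doubling.** Let $h_0\le h\le1$. Since $p\ge2$, we have $Sh^{2/p}\le Sh_0^{2/p-1}h\lesssim Rh$. An interval with $\rho\le2h$ splits into two intervals with $\rho\le h$. So (10) and (11) give
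$$\frac{E(2h)}{2Rh}\le(1+Ch^{1/p})\frac{E(h)}{Rh}+C.$$
Iterate this along the values $h=2^jh_0\le1$. There are $O(\log R)$ of them, and the product of the factors $1+Ch^{1/p}$ is bounded. Since $E$ is nondecreasing, we obtain
$$E(h)\lesssim Rh\log R\qquad(h_0\le h\le1).$$

Now take $h=\varepsilon/\log R$, which lies in $[h_0,1]$ for large $R$. By (10), $\rho(s,t)\le h$ implies $|Y_{s,t}|\lesssim R(\varepsilon^{1/p}+\varepsilon)$. For a small fixed $\varepsilon$, this forces $|Y_{s,t}|<R$. Since $|Y_{\tau_R,\tau_{2R}}|\ge R$, (9) follows. $\blacksquare$

### 4.2 Proof of Proposition 3

If $\gamma=1$, let $f(y)=y$. Otherwise, let $f$ be a smooth function that vanishes for $y\le0$ and equals $y^\gamma$ for $y\ge1$. With $k=d=2$, consider
$$dY^1=\cos(\pi Y^2/2)\,dX^2,\qquad dY^2=f(Y^1)\,dX^1,\qquad Y(0)=(1,0),\tag{12}$$
where superscripts denote coordinates. The coefficient has the stated smoothness and growth.

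**The driver.** Put $R_0=1$, $a_n=R_n^{-\gamma}$ and $R_{n+1}=R_n+2a_n$. Then
$$R_{n+1}^{1+\gamma}\ge R_n^\gamma R_{n+1}=R_n^{1+\gamma}+2.$$
Hence $R_n\to\infty$ and $a_n\le(2n+1)^{-\gamma/(1+\gamma)}$. Since $p\gamma>1+\gamma$, the sum $T=\sum_na_n^p$ is finite. (Any other horizon is obtained by rescaling time.)

For $n=0,1,2,\dots$ in turn, let $X$ run at constant speed, for a time $a_n^p$, along $a_n$ times the polygon
$$(0,0)\to(1,0)\to(1,-1)\to(-1,-1)\to(-1,-2)\to(0,-2)\to(0,0).$$
For $s\le t<T$, put $\mathbb X_{s,t}=\int_s^tX_{s,r}\otimes dX(r)$.

Each loop is a closed figure of eight, with $\oint X^1dX^2=-a_n^2+a_n^2=0$. So both $X_{s,t}$ and $\mathbb X_{s,t}$ vanish over a complete loop. A part of the $n$th loop of duration $h\le a_n^p$ has length $8a_n(h/a_n^p)\le8h^{1/p}$. Any interval $[s,t]\subset[0,T)$ consists of complete loops and at most two such parts. Chen's relation therefore gives
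$$|X_{s,t}|\lesssim(t-s)^{1/p},\qquad|\mathbb X_{s,t}|\lesssim(t-s)^{2/p}.$$
Thus $(X,\mathbb X)$ extends by continuity to a $p$-rough path on $[0,T]$.

**Blow-up.** Suppose that $Y$ solves (12) on $[0,T]$. On each loop, $X$ is Lipschitz and $\mathbb X_{s,t}=O((t-s)^2)$. So the rough integral there is an ordinary Stieltjes integral, and (12) can be solved one side at a time.

Suppose that $Y=(R_n,0)$ at the start of the $n$th loop. Since $f(R_n)a_n=1$ and $\cos(\pm\pi/2)=0$, the values of $Y$ at the successive vertices are
$$(R_n,0),\ (R_n,1),\ (R_n,1),\ (R_n,-1),\ (R_n,-1),\ (R_n,0),\ (R_n+2a_n,0).$$
By induction, $Y=(R_n,0)$ at the start of the $n$th loop for every $n$. As $R_n\to\infty$, this contradicts the continuity of $Y$ on $[0,T]$. $\blacksquare$

**Remark.** The driver is geometric, being the $p$-variation limit of its first $n$ loops. So the example also contradicts the non-explosion claim for geometric drivers in the preprint [GuL]. The argument there passes to coordinates $y=e^r\vartheta$ with $|\vartheta|=1$, and needs the transformed vector fields to have uniformly Hölder derivatives. For the field $(\cos(\pi y_2/2),0)$, the transformed $r$-component is $e^{-r}\vartheta_1\cos(\pi e^r\vartheta_2/2)$. Its derivative is not uniformly continuous as $r\to\infty$.
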